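\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}

\title{Stokes Multipliers, Higher Order ODE\\ and Completeness of the $T$-system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Stokes multipliers of $(-d/dx)^Ny=(x^\ell-E)y$ are known to satisfy the restricted $T$-system of type $A_{N-1}$ and a duality relation. We prove the converse for all $N,\ell\ge3$: every polynomial relation among the multipliers and their derivatives, taken at arbitrarily rescaled energies, is a consequence of these two. The number of independent multipliers is found in closed form. The main step is an asymptotic formula, to all orders, for the late WKB coefficients of the equation.
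\end{abstract}

\section{Introduction}

The ODE/IM correspondence identifies the connection data of certain ordinary differential equations (ODE) with eigenvalues of transfer matrices in integrable models (IM) \cite{DT}. It rests on functional relations which both sides share. For the Schr\"odinger equation these go back to Sibuya \cite{Sbook} and Voros \cite{V}. For the higher order equation
\begin{equation}\label{ode}
\Bigl(-\frac{d}{dx}\Bigr)^Ny=(x^\ell-E)\,y ,
\end{equation}
Suzuki showed that the Stokes multipliers and their fused versions satisfy the $T$-system of $U_q(A^{(1)}_{N-1})$ \cite{S1,S2}. Dorey, Dunning and Tateo found a further symmetry, which comes from the adjoint equation \cite{DDT}. Later work has extended such relations to other Lie algebras \cite{MRV} and has connected them with WKB periods \cite{IKKS}. See \cite{KNS} for a review.

These results say that certain relations hold. Our aim is to determine \emph{all} relations. We prove that for $N,\ell\ge3$ the $T$-system and the duality are complete. This remains true if one allows derivatives in $E$, coefficients depending on $E$, and arbitrary rescalings $E\to cE$. The number of independent multipliers equals the number of odd residues modulo $\operatorname{lcm}(2,N,\ell)$ which are divisible neither by $N$ nor by $\ell$. We know of no earlier result of this kind for (\ref{ode}) with $N,\ell\ge3$.

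The proof compares two counts. An upper bound comes from linearizing the relations at $E=0$. A lower bound comes from the divergence of the WKB series at $E=\infty$. For second order equations the divergence is governed by the discontinuity formula of Voros and Delabaere, Dillinger and Pham \cite{V,DDP}. In higher order, crossing Stokes curves create new ones \cite{BNR}, and the expected discontinuities are described by spectral networks \cite{GMN,HN}. We prove the leading discontinuity directly, using neither Stokes graphs nor Borel summability. The tool is a reduction to the Airy equation of order $N$, in the spirit of Langer and of Sibuya's uniform simplification \cite{Sunif}, on domains which reach slightly past the neighboring turning points.

The paper is organized as follows. Section \ref{main} recalls the known relations and states the theorems. The upper bound is derived in section \ref{zero}. Sections \ref{airy} and \ref{frames} treat a turning point. The late WKB coefficients are evaluated in section \ref{late}, and the independence of the WKB series is deduced in section \ref{indep}. The proofs are completed in section \ref{back}. Section \ref{sum} is a summary.

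\section{Stokes multipliers and their functional relations}\label{main}

Throughout, $N,\ell\ge3$ are integers and $\U_m$ is the group of $m$-th roots of unity. We put
$$
n=N-1,\quad K=N+\ell,\quad \mu=\frac1N+\frac1\ell,\quad
q^\nu=e^{2\pi i\nu/K},\quad \omega^\nu=q^{-\ell\nu}.
$$
Equation (\ref{ode}) has a solution $y(x,E)$, entire in both variables, such that
\begin{equation}\label{asy}
y\sim {\rm const}\cdot x^{-n\ell/2N}\exp\Bigl(-\frac NKx^{K/N}\Bigr),\qquad |\arg x|<\frac{(N+1)\pi}{K}
\end{equation}
(see \cite{Br,S1,S2}). Let $y_\nu=q^{n\nu/2}y(q^{-\nu}x,\omega^\nu E)$ for $\nu\in\frac12\Z$. For $k\in\Z$ the function $y_k$ solves (\ref{ode}), and $y_{k+K}=(-1)^ny_k$. We denote Wronskians by square brackets and fix the constant in (\ref{asy}) by $[y_k,\dots,y_{k+n}]=1$. The fused Stokes multipliers are
$$
T^{(a)}_m(E)=[y_0,\dots,y_{a-1},y_{a+m},\dots,y_{n+m}],\qquad 0\le a\le N,\quad 0\le m\le\ell .
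$$
Up to sign they are the $\tau^{(a)}_m$ of \cite{S2}. They equal $1$ if $a=0,N$ or $m=0,\ell$. Those with $m=1$ are the coefficients of the connection rule
\begin{equation}\label{rec}
\sum_{a=0}^N(-1)^aT^{(a)}_1(\omega^\nu E)\,y_{\nu+a}=0,\qquad \nu\in\tfrac12\Z .
\end{equation}
For $1\le a\le n$ and $1\le m<\ell$, the known relations read
\begin{align}
T^{(a)}_m(E)\,T^{(a)}_m(\omega E)&=T^{(a+1)}_m(E)\,T^{(a-1)}_m(\omega E)+T^{(a)}_{m+1}(E)\,T^{(a)}_{m-1}(\omega E),\label{tsys}\\
T^{(N-a)}_1(E)&=T^{(a)}_1(\omega^{N/2-a}E).\label{dual}
\end{align}
The $T$-system (\ref{tsys}) is a Pl\"ucker identity \cite{S2}.

We recall how the duality (\ref{dual}) arises. The $n\times n$ Wronskian $W_k$ of $y_k,\dots,y_{k+n-1}$ solves the adjoint equation. By (\ref{asy}) it equals $y_{k+(n-1)/2}$ times a nonzero constant independent of $k$ \cite[section 7]{DDT}. Consider the triangular matrix whose $(m,j)$ entry is $[y_{j+1},\dots,y_{j+n},y_m]$ for $m>j$ and $0$ otherwise. Up to sign it is a right inverse, hence also a left inverse, of the band matrix of (\ref{rec}). This gives $\sum_a(-1)^aT_1^{(N-a)}(\omega^{k+a-1}E)W_{k+a}=0$. Comparison with (\ref{rec}) yields (\ref{dual}).

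Put
$$
g=\gcd(N,\ell),\quad L=\operatorname{lcm}(N,\ell),\quad L_*=\operatorname{lcm}(2,L),\quad h=\mu L_* .
$$
The order of $\omega$ is $K/g=\mu L$, and $(\omega^{N/2})^{K/g}=(-1)^L$. Thus the rotations of $E$ in (\ref{tsys}) and (\ref{dual}) generate $\U_h$. Let
$$
\mathcal R=\{0<r<L_*:\ r\ {\rm odd},\ N\nmid r,\ \ell\nmid r\},\qquad D=|\mathcal R| .
$$
We introduce an indeterminate $t_{a,m,\gamma}$ for each function $T^{(a)}_m(\gamma E)$ with $1\le a\le n$, $1\le m<\ell$, $\gamma\in\U_h$. Let $\mathcal J\subset\C[t]$ be the ideal generated by (\ref{tsys}) and (\ref{dual}) at all arguments $\gamma E$. Let $t^0$ be the point $t_{a,m,\gamma}=T^{(a)}_m(0)$, and let $\mathcal K$ be the field generated over $\C$ by these functions.

\begin{thm}\label{alg}
The field $\mathcal K$ has transcendence degree $D$. A polynomial $F\in\C[t]$ vanishes identically on the functions $T^{(a)}_m(\gamma E)$ if and only if $F_1F\in\mathcal J$ for some polynomial $F_1$ with $F_1(t^0)\ne0$.
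\end{thm}

\begin{thm}\label{diff}
Let $f_1,\dots,f_D$ be a transcendence basis of $\mathcal K$. Let $c_1,\dots,c_m$ be nonzero complex numbers with distinct $h$-th powers. Then the functions
$$
\frac{d^k}{dE^k}f_i(c_jE),\qquad 1\le i\le D,\quad 1\le j\le m,\quad k\ge0,
$$
are algebraically independent over $\C(E)$.
\end{thm}

Each multiplier is algebraic over the $f_i$, and its derivatives are found by differentiating that algebraic equation. The two theorems therefore account for every polynomial relation among $E$, the $T^{(a)}_m(cE)$ with $c\in\C^\times$, and their derivatives.

\medskip\noindent{\bf Examples.}
If $N$ and $\ell$ are odd and coprime, then $D=(N-1)(\ell-1)$. The $D$ functions $T^{(a)}_m(\omega^{-\lfloor(a+m)/2\rfloor}E)$ are initial data for (\ref{tsys}) and generate $\mathcal K$. So these initial data and all their derivatives are algebraically independent.

If $N=\ell=3$, the relations reduce to $T(E)T(-E)=T(iE)+T(-iE)$ for $T=T^{(1)}_1$. Here $D=2$, and $T(E),T(iE)$ form a transcendence basis.

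\section{The functional relations near $E=0$}\label{zero}

At $E=0$ we have $y_k^{(j)}(0)=q^{k(n/2-j)}y^{(j)}(0,0)$. Hence (\ref{rec}) has constant coefficients, with the characteristic roots
$$
\Omega=\{q^{j-n/2}:0\le j\le n\}.
$$
The $T^{(a)}_m(0)$ are nonzero multiples of Vandermonde determinants, and none of them vanishes. We use the description of the $T$-system by recurrences with (anti)periodic solutions, for which see \cite{MOST}.

\begin{lem}\label{upper}
The Zariski tangent space of $\C[t]/\mathcal J$ at $t^0$ has dimension at most $D$.
\end{lem}

\begin{proof}
First regard (\ref{tsys}) as a system for sequences indexed by the power $k\in\Z$ of $\omega$, with no periodicity imposed. It is an evolution in the time $2k+a+m$, and two consecutive times carry $n(\ell-1)$ variables. As no coordinate of $t^0$ vanishes, the linearized system has at most $n(\ell-1)$ independent solutions.

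We construct that many. Vary the $a$-th multiplier in (\ref{rec}) at $\nu=k$ by $c_a\sigma^{2k+a}$, where $\sigma^2\in\U_K$, and put $P(u)=\sum_{a=1}^nc_au^a$. The variation of the operator sends $z^k$ to $P(-\sigma z)(\sigma^2z)^k$. Hence all solutions keep the property $v_{k+K}=(-1)^nv_k$ to first order exactly when $P$ vanishes on
$$
Z_\sigma=\{-\sigma z:\ z\in\Omega,\ \sigma^2z\in\Omega\}.
$$
Call such a $P$ admissible. The minors of the varied solutions then solve the linearized $T$-system.

For $\sigma^2=1$ only $P=0$ is admissible. For $\sigma^2=q^\nu$ with $0<\nu<K$, we have $|Z_\sigma|=N-m_\nu$. Here $m_\nu\ge1$ counts the pairs $0\le j<N\le j'<K$ with $j'-j=\nu$. The admissible $P$ thus form a space of dimension $m_\nu-1$. These dimensions add up to $N\ell-K+1=n(\ell-1)$. So we have found all solutions, and each is determined by its $m=1$ part. Those of period $K/g$ correspond to $g\mid\nu$. They form a space of dimension
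$$
D_0=\frac{N\ell}g-\frac Kg+1=L-\frac LN-\frac L\ell+1 .
$$

If $L$ is odd, then $D_0=D$. The group $\U_h$ consists of two cosets of $\langle\omega\rangle$, and (\ref{dual}) determines the variation on the second from that on the first. This proves the lemma for odd $L$.

If $L$ is even, then $\U_h=\langle\omega\rangle$. Take $\sigma=\omega^{e/2}$ with $0<e<h$. Relation (\ref{dual}) says that $P$ is fixed by the involution $\iota:P(u)\mapsto u^NP(1/u)$. The set $Z_\sigma$ is stable under inversion, and every function on it is the restriction of some $P$. Let $\langle\cdot\rangle$ be $1$ or $0$ according as the enclosed statement holds or not. The trace of $\iota$ on the admissible polynomials is then
$$
\langle N\ {\rm even}\rangle-\langle-\sigma\in\Omega\rangle-(-1)^N\langle\sigma\in\Omega\rangle .
$$
We sum this over $e$. If $N$ is even, the number of $z\in\Omega$ with $z^2\in\U_h\setminus\{1\}$ is $0$ for even $\ell$ and $N/g$ for odd $\ell$. If $N$ is odd, then $K$ is odd, $\sigma$ runs over $\U_h\setminus\{1\}$, and $-\sigma\notin\Omega$. In that case $\sigma\in\Omega$ occurs $N/g-1$ times. In every case the total trace is
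$$
\langle N\ {\rm even}\rangle\frac LN+\langle\ell\ {\rm even}\rangle\frac L\ell-1
=-\sum_{0<r<L,\ N\nmid r,\ \ell\nmid r}(-1)^r=2D-D_0 .
$$
The fixed space of $\iota$ therefore has dimension $D$.
\end{proof}

\section{Turning points and the Airy equation of order $N$}\label{airy}

We turn to large $E$. With $x=E^{1/\ell}z$ and $\eta=-E^{1/N}E^{1/\ell}$, equation (\ref{ode}) becomes
\begin{equation}\label{scaled}
\partial_z^Ny=\eta^Np^Ny,\qquad p=(z^\ell-1)^{1/N}.
\end{equation}
Let $V$ be its space of solutions. Put $\zeta=e^{2\pi i/N}$ and $w=\int_1^zp\,dz=te^{i\varphi}$, where $p>0$ and $\varphi=0$ for $z>1$.

The metric $|dw|$ on the $z$ plane is complete and flat, with cone angle $2\pi(N+1)/N$ at each turning point $z\in\U_\ell$. This angle exceeds $2\pi$, so two points are joined by exactly one local geodesic \cite{BH}. The radii from $0$ to the turning points are geodesics of length
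$$
R=\int_0^1(1-z^\ell)^{1/N}dz=\frac{\Gamma(1+1/N)\,\Gamma(1+1/\ell)}{\Gamma(1+\mu)} .
$$
Hence the ball of radius $R$ about $0$ is a Euclidean disc, and the turning points are the vertices of an inscribed regular polygon. A straight ray from $z=1$ meets another turning point only along a chord. The two \emph{sides} at $z=1$ have length $d$ and directions $\varphi=\pm\varphi_0$, where
$$
d=2R\sin\frac\pi\ell,\qquad \varphi_0=\frac\pi2+\pi\mu .
$$
All other chords have length at least $\sqrt2\,d$. The basic scale of the problem is
$$
M=|\zeta-1|\,d=4R\sin\frac\pi N\sin\frac\pi\ell .
$$

Let $F=(b^i)$ with $0\le i\le n$ and $b\in\U_N$. To a solution $y$ we attach the vector $\bu(y)=F^{-1}\bigl(p^{n/2}(\eta p)^{-i}\partial_z^iy\bigr)_{0\le i\le n}$. Its components are labeled by $\U_N$, and
\begin{equation}\label{sys}
\frac{d\bu}{dw}=(\eta\Lambda+\beta C)\bu,\qquad \Lambda={\rm diag}(b),\quad \beta=\frac{d\log p}{dw}.
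\end{equation}
The constant matrix $C=F^{-1}{\rm diag}(n/2-i)F$ has zero diagonal. A basis $\Psi=(\psi_b)$ is written as a row, and $\bu(\Psi)$ is its fundamental matrix.

The formula $w=\frac N{N+1}\xi^{(N+1)/N}$ defines a holomorphic coordinate $\xi$ at $z=1$. Our model is the Airy equation $\partial_\xi^Nv=\eta^N\xi v$, with solution space $V^0$. In the variable $X=\eta^{N/(N+1)}\xi$ it does not depend on $\eta$. We define $\bu(v)$ as above, with $\xi,\xi^{1/N}$ in place of $z,p$. It obeys (\ref{sys}) with $\beta=1/((N+1)w)$.

We recall the standard theory of (\ref{sys}) in the variable $s=\eta w$ \cite{Wasow,BJL}. The directions $\arg s\in\frac\pi2+\frac\pi N\Z$ cut the line of arguments into \emph{chambers}. Let $J$ be a chamber, and suppose that $\beta$ is holomorphic and $O(1/w)$ for $\arg s\in J+(-\frac\pi2,\frac\pi2)$. Then there is a unique \emph{canonical basis} with
$$
\bu(\Psi)=(1+O(1/s))\,e^{\Lambda s}
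$$
on closed subsectors. It is holomorphic in $\eta$, and the estimate is uniform in $\eta$. If $\Psi^-$ and $\Psi^+$ belong to the chambers just below and above a direction $\alpha$, then
\begin{equation}\label{stokes}
\Psi^+=\Psi^-S,\qquad S=1+\sum_{(\rho'-\rho)e^{i\alpha}>0}c_{\rho\rho'}E_{\rho\rho'} ,
\end{equation}
where $E_{\rho\rho'}$ are matrix units. The pairs $\{\rho,\rho'\}$ in this sum are disjoint.

In the rest of this section we consider the model. The symmetry $s\to\zeta s$ shows that $c_{\rho\rho'}$ depends only on $\rho'/\rho$. A \emph{full turn} $\varphi\to\varphi+2\pi(N+1)/N$ multiplies $w$ and $\xi^{1/N}$ by $\zeta$. Thus
\begin{equation}\label{turn}
\psi_b\ \text{(after the turn)}=e^{-\pi in/N}\,\psi_{\zeta b}\ \text{(before the turn)} .
\end{equation}

A \emph{singular ray} is a triple $\fr=(\varphi;\rho,\rho')$ with $(\rho'-\rho)\eta e^{i\varphi}>0$, taken modulo full turns. There are $N^2-1$ of them. We call $\fr$ \emph{short} if $\rho'=\zeta^{\pm1}\rho$. For $A\in{\rm End}\,V^0$ let $\lambda_\fr(A)=A_{\rho'\rho}$ be the matrix element in a canonical basis adjacent to $\fr$. By (\ref{stokes}) both adjacent bases give the same value.

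Let $A^{[w]}$ be the matrix by which $A$ acts on the vectors $\bu(v)$ at $w$. Let $|A|_w$ be its norm if $|s|\ge1$, and a fixed operator norm of $A$ if $|s|<1$. In a canonical basis whose sector contains $w$,
\begin{equation}\label{entry}
e^{(a-b)s}A_{ab}=A^{[w]}_{ab}+O(|A|_w/|s|),\qquad |s|\ge1 .
\end{equation}
The left side is $O(|A|_w)$ for $|s|<1$ as well. These estimates apply to $\lambda_\fr(A)$ in the whole closed half plane of directions within $\pi/2$ of $\fr$.

\begin{lem}\label{model}
{\rm(i)} $c_{\rho\rho'}c_{\rho'\rho}=-1$ if $\rho'=\zeta\rho$.

{\rm(ii)} Up to factors, the model has $N+1$ maximally recessive solutions $\chi_0,\dots,\chi_N$. Any $N$ of them are independent.

{\rm(iii)} The $\lambda_\fr$ form a basis of the linear forms on traceless endomorphisms.

{\rm(iv)} Let $A_\fr$ be the dual basis. Let $\fr$ be short, with $\rho'=\zeta^\varsigma\rho$, $\varsigma=\pm1$, and $\{\rho,\rho'\}=\{\sigma,\zeta\sigma\}$. Then
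$$
(A_\fr)_{bb}=-\varsigma\,c_{\rho\rho'}\,(\delta_{b,u}-1/N),
$$
where $u=\sigma$ during the full turn after $\fr$, and $u=\zeta\sigma$ during the full turn before it.
\end{lem}

\begin{proof}
Fix $\rho$ and measure $\alpha=\arg s$ from a direction in which $\rho s<0$. By (\ref{stokes}), $\chi=\psi_\rho$ is the same solution in all chambers with $|\alpha|<\frac\pi2+\frac\pi N$. Its asymptotic form thus holds for $|\alpha|<\pi+\frac\pi N$. A full turn contains $N+1$ such central directions. Any $N$ of them are cyclically consecutive, and the corresponding solutions have distinct exponents in a common sector. This gives (ii).

In the next chamber $\psi_\rho=\chi+c_{\rho/\zeta,\rho}\psi_{\rho/\zeta}$. Just beyond $\alpha=\pi+\frac\pi N$, the solution $\psi_{\rho/\zeta}$ dominates $\psi_\rho$, so $\chi/\psi_{\rho/\zeta}\to-c_{\rho/\zeta,\rho}$. A full turn back leads into the sector where the asymptotic form of $\chi$ is known. Since $\chi$ is entire, the limit is $e^{\pi in/N}$. The same argument on the other side gives $c_{\zeta\rho,\rho}=e^{-\pi in/N}$, and (i) follows.

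Across a ray $\fr$, formula (\ref{stokes}) changes the diagonal of $A$ by
\begin{equation}\label{diagjump}
A_{bb}\longrightarrow A_{bb}+c_{\rho\rho'}\lambda_\fr(A)\,(\delta_{b,\rho'}-\delta_{b,\rho}).
\end{equation}
Suppose that all $\lambda_\fr(A)$ vanish. If $\re(a-b)s\le0$, the left side of (\ref{entry}) is bounded. Otherwise a singular ray with the pair $(b,a)$ lies within $\pi/2$, and the left side is zero in an adjacent basis. Hence $|A|_w$ is bounded. A canonical sector is wider than $\pi$, so (\ref{entry}) forces $A$ to be diagonal. By (\ref{diagjump}) and (\ref{turn}) it is a scalar. Counting the rays gives (iii).

For $A=A_\fr$, let $x_b$ be the diagonal before $\fr$. By (\ref{turn}) the diagonal after $\fr$ is $x_{\zeta b}$. So $x_{\zeta b}-x_b=c_{\rho\rho'}(\delta_{b,\rho'}-\delta_{b,\rho})$, whose traceless solution is (iv).
\end{proof}

\section{Uniform reduction to the Airy equation}\label{frames}

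By a \emph{convex domain} we mean a compact neighborhood $\cD$ of the apex in the cone $\{te^{i\varphi}\}$ which is defined by conditions of the form
$$
t\cos(\varphi-\varphi_i)\le c_i\quad\text{whenever}\quad|\varphi-\varphi_i|<\pi/2 ,
$$
and which contains no other turning point. Its intersection with any sector of opening $\pi$ is convex in the usual sense.

\begin{df}
A frame on $\cD$ is a linear map $G:V^0\to V$, holomorphic for large $\eta$ in a sector, such that $\bu(Gv)=B(w,\eta)\bu(v)$ with $\det B=1$ and $B\to1$ as $\eta\to\infty$, uniformly on compact subsets of $\cD\setminus\{0\}$.
\end{df}

\begin{lem}\label{exist}
For each convex domain, every direction of $\eta$ lies in an open sector which carries a frame.
\end{lem}

\begin{proof}
By compactness we may enlarge $\cD$ slightly to a convex polygon with no edge perpendicular to a singular ray. For each $\fr$, the maximum of $\re(\rho'-\rho)\eta w$ over the part of $\cD$ within $\pi/2$ of $\fr$ is then taken at one corner $w_\fr$. This corner stays the same for $\eta$ in a small open sector.

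Put $y=(d\xi/dz)^{-n/2}\tilde v$ and $\tau=\eta^{-N/(N+1)}$. This substitution creates no derivative of order $N-1$, and (\ref{scaled}) becomes
$$
\partial_X^N\tilde v+\sum_{i=2}^N\tau^ik_i(\xi)\,\partial_X^{N-i}\tilde v=X\tilde v .
$$
The $k_i$ are holomorphic on $\cD$ and independent of $\eta$. We vary the constants, requiring that $\tilde v$ have at $X$ the same $n$-jet as the model solution $A(X)v$. This gives $dA/dX=PA$ with ${\rm tr}\,P=0$. For $|s|\ge1$ the $i$-th term contributes $O(\tau^i|X|^{(1-i)/N})$ to $|P|_w$. Hence $\|P\|=O(\tau^2)$, where $\|\cdot\|=\sup_{w\in\cD}|\cdot|_w$.

Let $Q$ be a holomorphic function on $\cD$ with values in ${\rm End}\,V^0$. By Lemma \ref{model}(iii) it has a unique primitive $IQ$ in $X$ which is traceless at $0$ and satisfies $\lambda_\fr(IQ(w_\fr))=0$ for all $\fr$. We claim that
\begin{equation}\label{prim}
\|IQ\|=O(m),\qquad m=\|Q\|/|\tau| .
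\end{equation}
Straight segments of $\cD$ have length $O(1/|\tau|)$ in the $X$ plane. Let $w$ be within $\pi/2$ of $\fr$. Then $\re(\rho'-\rho)s$ does not decrease on the segment from $w$ to $w_\fr$. Integrating along it and using (\ref{entry}), we get
$$
e^{(\rho'-\rho)s}\lambda_\fr(IQ(w))=O(m).
$$
At $w=0$ this gives $IQ(0)=O(m)$, and so $|IQ|_w=O(m)$ for bounded $s$. If $\re(a-b)s\le0$, radial integration from $0$ gives $e^{(a-b)s}(IQ)_{ab}=O(m)$. The two estimates cover all pairs $(a,b)$. By (\ref{entry}) they yield $|IQ|_w=O(m)+O(|IQ|_w/|s|)$, which proves (\ref{prim}).

Iteration now solves $A=1+I(PA)$ with $\|A-1\|=O(\tau)$. The solution is holomorphic in $\eta$ because the corners are fixed. Its determinant is independent of $X$ and tends to $1$, and we divide $A$ by its $N$-th root. Away from $w=0$, the vectors $\bu(y)$ and $\bu(\tilde v)$ differ by a unipotent matrix $1+O(1/\eta)$. Thus $v\mapsto y$ is a frame.
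\end{proof}

Let $G,G'$ be frames on $\cD,\cD'$, and let $\eta\to\infty$ along a ray. For $A=G^{-1}G'$ we have $A^{[w]}\to1$ on $\cD\cap\cD'\setminus\{0\}$. By (\ref{entry}),
\begin{equation}\label{reach}
\lambda_\fr(A)=O\bigl(e^{-\re(\rho'-\rho)\eta w}\bigr)
\end{equation}
for each such $w$ within $\pi/2$ of $\fr$. Since ${\rm tr}\,A\to N$ and $\det A=1$,
\begin{equation}\label{expand}
A=1+\sum_\fr\lambda_\fr(A)A_\fr+O\bigl(\max_\fr|\lambda_\fr(A)|^2\bigr).
\end{equation}

We call a quantity \emph{negligible} if it is $O(e^{-M'|\eta|})$ for some $M'>M$, and write $\equiv$ for equality up to negligible terms. On discs, (\ref{reach}) falls short of this accuracy, since their radius is less than $d$. We therefore take a larger disc and remove the two neighboring turning points by slanted cuts.

Put $\vartheta=\pi/(N\ell)$ and $\kappa=\vartheta/10$. Choose $\epsilon>0$ small in terms of $\kappa$, and then $\delta>0$ small in terms of $\epsilon$. Define $\cD^\pm$ by $t\le(1+\epsilon)d$ and
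$$
t\cos(\varphi-\varphi_*\mp\kappa)\le(1-\delta)\,d\cos\kappa\quad\text{whenever}\quad|\varphi-\varphi_*\mp\kappa|<\pi/2,
$$
for both $\varphi_*=\varphi_0$ and $\varphi_*=-\varphi_0$. These are convex domains. The cuts remove only points with $t>0.9d$ and $|\varphi-\varphi_*|<3\kappa$.

\begin{lem}\label{compare}
Let each of $G,G'$ be a frame on $\cD^+$ or $\cD^-$, and put $A=G^{-1}G'$.

{\rm(i)} $A\equiv1$ if $\arg\eta\in\frac\vartheta2+\vartheta\Z$. The same holds if both frames are on $\cD^\pm$ and $\pm\arg\eta\in[0,\frac\vartheta2]+\vartheta\Z$.

{\rm(ii)} If $\arg\eta\in\vartheta\Z$, then $A-1=O(e^{-(1-\delta)M|\eta|})$ and $A\equiv1+\sum\lambda_\fr(A)A_\fr$. The sum is over the short rays along the two sides.
\end{lem}

\begin{proof}
We choose $w$ in (\ref{reach}) and apply (\ref{expand}). If $\fr$ is not short, then $|\rho'-\rho|\ge\sqrt2\,|\zeta-1|$, and the point at distance $0.9d$ on $\fr$ shows $\lambda_\fr(A)\equiv0$. If $\fr$ is short and at least $3\kappa$ away from both sides, the point at distance $(1+\epsilon)d$ shows the same.

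Every singular ray satisfies $\varphi-\varphi_*+\arg\eta\in\vartheta\Z$. This settles the first case of (i). In the second case, for $\cD^+$, the remaining rays have $-3\kappa<\varphi-\varphi_*\le0$. The point $w=de^{i\varphi}(1-\delta-i\epsilon e^{i\kappa})$ lies in $\cD^+$ and gives the rate $M(1-\delta+\epsilon\sin\kappa)>M$. The case of $\cD^-$ is the mirror image. In (ii) the remaining rays lie along the sides, where we take $t=(1-\delta)d$.
\end{proof}

\section{Large order behavior of the WKB coefficients}\label{late}

Equation (\ref{scaled}) has the formal solutions $\hat y(b\eta)$, $b\in\U_N$, where
$$
\hat y(\eta)=p^{-n/2}\exp\Bigl(\eta w+\sum_{j\ge1}\eta^{-j}I_j(z)\Bigr),\qquad I_j(z)=-\int_z^\infty S_j\,dz .
$$
The Riccati recursion shows that $S_j$ is $p^{-j}$ times a rational function, and that $I_j=O(w^{-j})$ at infinity. We define
$$
\theta_j=\text{finite part of}\int_1^\infty S_j\,dz\quad(N\nmid j),\qquad \theta_j=0\quad(N\mid j),
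$$
and introduce the formal series
$$
\Theta(\eta)=\sum_{j\ge1}\theta_j\eta^{-j},\qquad
\Xi(\eta)=M\eta-4\sum_{j\ge1}\sin(\pi j\mu)\sin\frac{\pi j}N\;\theta_j\eta^{-j}.
$$

Both series are odd. Indeed, $\sum_{i=0}^n(-1)^i\partial_z^{n-i}\hat y(\eta)\,\partial_z^i\hat y(-\eta)$ is independent of $z$, and its value at infinity is $N\eta^n$. Taking logarithms shows that for even $j$ the function $I_j$ is itself $p^{-j}$ times a rational function. Hence $\theta_j=0$.

\begin{thm}\label{large}
Write $e^{M\eta-\Xi(\eta)}=x(\eta)=\sum_{i\ge0}x_i\eta^{-i}$. For each $I$, as $j\to\infty$ through odd integers not divisible by $N$,
$$
\theta_j=-\frac2\pi\sin\frac{\pi j}\ell\;\sum_{i<I}x_i\frac{\Gamma(j-i)}{M^{j-i}}+O\Bigl(\frac{\Gamma(j-I)}{M^j}\Bigr).
$$
\end{thm}

For the proof we realize $\Theta$ by a piecewise holomorphic function and compute its jumps.

The sector $|\varphi|<\varphi_0$ is free of turning points, and $\beta=O(1/w)$ on its closed subsectors. Take a chamber whose closure contains $\arg\eta$. Since $\varphi_0>\frac\pi2+\frac\pi N$, it has a canonical basis $\Psi^\infty$ of $V$, besides the model basis $\Psi$. For a frame $G$ on $\cD^+$ or $\cD^-$ define the matrix $U$ by
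$$
G\Psi=\Psi^\infty U .
$$
Then $\det U=1$, and $e^{\eta\Lambda w}Ue^{-\eta\Lambda w}\to1$ on an arc $|w|=d/2$ of opening greater than $\pi$. Therefore
\begin{equation}\label{U}
U_{bb}\to1,\qquad U_{ab}=O(e^{-\epsilon_0|\eta|})\quad(a\ne b),
\end{equation}
with $\epsilon_0>0$ independent of $\epsilon$ and $\delta$.

Write the fundamental matrix of the $\hat y(b\eta)$ as $\hat P(w,\eta)e^{\eta\Lambda w}$. We continue $\hat P$ analytically around the apex, starting from $\varphi=0$.

\begin{lem}\label{formal}
We have $\log U_{bb}\sim\Theta(b\eta)$. For the model basis $\Psi'$ of any chamber,
$$
\bu(G\Psi')\,e^{-\eta\Lambda w}\sim\hat P\,{\rm diag}\bigl(e^{\Theta(b\eta)}\bigr)
$$
at the interior points of the domain of $G$ which lie in the sector of $\Psi'$.
\end{lem}

\begin{proof}
Let $P$ be $\hat P$ truncated after $\eta^{-I}$, and put $Z=P^{-1}\bu(G\Psi')e^{-\eta\Lambda w}$. This matrix is holomorphic in $w$ and locally bounded, and $dZ/dw=\eta[\Lambda,Z]+O(\eta^{-I})$. Repeated use of Cauchy's estimate shows that its off-diagonal part is $O(\eta^{-I})$. Its diagonal entries are independent of $w$ to the same order. Call them $n_b(\eta)$. They are the same for all chambers, because the factors (\ref{stokes}) have unit diagonal.

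For $\Psi^\infty$ in place of $G\Psi'$, the error term is $O(\eta^{-I}w^{-I-1})$ on $\varphi=0$. Integration from infinity gives $1$ for the diagonal entries. Hence $n_b=U_{bb}+O(\eta^{-I})$.

A full turn replaces $I_j$ by $\zeta^{-j}I_j+m_j$ with a constant $m_j$. For $N\nmid j$ we have $m_j=(\zeta^{-j}-1)\theta_j$. By (\ref{turn}), $\log n_{\zeta b}-\log n_b\sim\sum_jm_j(b\eta)^{-j}$. Summing over $b$ shows that $m_j=0$ for $N\mid j$. So the right side is $\Theta(\zeta b\eta)-\Theta(b\eta)$. Finally $\sum_b\log n_b\sim0=\sum_b\Theta(b\eta)$, by (\ref{U}) and $\det U=1$.
\end{proof}

The next lemma is the discontinuity formula which we need.

\begin{lem}\label{jump}
Let $\arg\eta\in\vartheta\Z$, let $G^\pm$ be frames on $\cD^\pm$, and put $G^+=G^-A$. Let $\fr=(\upsilon\varphi_0;\rho,\rho')$ be a short ray along a side, with $\rho'=\zeta^\varsigma\rho$ and $\upsilon,\varsigma=\pm1$. Then
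$$
c_{\rho\rho'}\lambda_\fr(A)\sim-e^{-\Xi(|\eta|)},\qquad |\eta|=-\varsigma\upsilon\rho\,e^{\pi i(\varsigma/N+\upsilon\mu)}\eta .
$$
\end{lem}

\begin{proof}
The side ends at the turning point $w_*=de^{i\upsilon\varphi_0}$. In the variables $\tilde z=e^{-2\pi i\upsilon/\ell}z$ and $\tilde\eta=e^{2\pi i\upsilon\mu}\eta$, equation (\ref{scaled}) keeps its form, and this turning point is $\tilde z=1$. We mark the objects attached to it by a tilde. Along the side $\tilde\eta\tilde w=\eta(w-w_*)$. The vectors $\tilde\bu$ and $\bu$ differ by a constant factor, which we absorb into the frames $\tilde G^\pm$. Note that $\arg\tilde\eta\in\vartheta\Z$.

Let $\Psi^+=\Psi^-S$ and $\tilde\Psi^+=\tilde\Psi^-\tilde S$ be the model bases adjacent to the side at its two ends. Define $Y^\pm$ by $\tilde G^\pm\tilde\Psi^\pm=G^\pm\Psi^\pm Y^\pm$. Consider the parallelogram
$$
w=w_*(t_1+it_2e^{\pm i\kappa}),\qquad \delta\le t_1\le1-\delta,\quad |t_2|\le\epsilon .
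$$
It lies in $\cD^\pm$ and in $\tilde\cD^\pm$, and also in the sectors of $\Psi^\pm$ and $\tilde\Psi^\pm$. On it we thus have $e^{\eta\Lambda w}Y^\pm e^{-\eta\Lambda(w-w_*)}\to1$. The argument of each $(a-b)\eta w_*$ lies in $\vartheta\Z$. Evaluation at the four corners therefore gives
\begin{equation}\label{Y}
|Y^\pm_{ab}|\le{\rm const}\cdot e^{-\epsilon_1|\eta|}\min\bigl(|Y^\pm_{aa}|,|Y^\pm_{bb}|\bigr),\qquad a\ne b,
\end{equation}
where $\epsilon_1=M(\epsilon\sin\kappa-\delta)>\delta M$.

The matrices $\hat P$ of the two turning points agree on the side. Indeed, both are continued within the sector $0\le\upsilon\arg z\le2\pi/\ell$, where they solve the same system and tend to $1$ at infinity. So Lemma \ref{formal} gives
\begin{equation}\label{Ydiag}
Y^\pm_{bb}\sim\exp\bigl(-b\eta w_*+\Theta(b\tilde\eta)-\Theta(b\eta)\bigr).
\end{equation}

Write $A$ in the basis $\Psi^+$ and $\tilde A=(\tilde G^-)^{-1}\tilde G^+$ in the basis $\tilde\Psi^-$. The definitions give
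$$
Y^-\tilde A\tilde S=SAY^+ .
$$
We take the $(\rho',\rho)$ entry and divide it by $Y^+_{\rho\rho}$. The ratio $\mathcal X=Y^-_{\rho'\rho'}/Y^+_{\rho\rho}$ has the size $e^{-M|\eta|}$, and $\tilde S_{\rho'\rho}=c_{\rho'\rho}$. By (\ref{Y}) and Lemma \ref{compare}(ii), the left side is $\equiv c_{\rho'\rho}\mathcal X$. The row $\rho'$ of $S$ is trivial, so the right side is
$$
A_{\rho'\rho}+\sum_{b\ne\rho}A_{\rho'b}\,Y^+_{b\rho}/Y^+_{\rho\rho}.
$$
The term $b=\rho'$ is $O(e^{-(M+\epsilon_1)|\eta|})$. The other terms of the sum are $O(e^{-((1-\delta)M+\epsilon_1)|\eta|})$. All are negligible, and Lemma \ref{model}(i) gives $c_{\rho\rho'}\lambda_\fr(A)\equiv-\mathcal X$.

Put $t_0=\rho e^{\pi i(\varsigma/N+\upsilon\mu)}\eta$. Then $(\rho'-\rho)\eta w_*=-\varsigma\upsilon Mt_0$, so $-\varsigma\upsilon t_0=|\eta|$. Formula (\ref{Ydiag}) gives $\log\mathcal X\sim\varsigma\upsilon\,\Xi(t_0)$. This equals $-\Xi(|\eta|)$ because $\Xi$ is odd.
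\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Divide a neighborhood of $\eta=\infty$ into finitely many closed sectors, each carrying one frame and one chamber. Use frames on $\cD^\pm$ where $\pm\arg\eta\in[0,\frac\vartheta2]+\vartheta\Z$. Put $f=\log U_{11}$, so that $f\sim\Theta$ in all directions. At a boundary ray we change first the frame and then the chamber.

A change of chamber gives $S^\infty U^+=U^-S$. Here $S^\infty$ has the form (\ref{stokes}), and this equation shows that it is bounded. The diagonals of $U^+$ and $U^-$ thus differ by bounded multiples of entries $U^\pm_{\rho'\rho}$ with $(\rho'-\rho)\eta>0$. These are negligible, as one sees at $w=(1+\epsilon)d$.

A change of frame replaces $U$ by $UA$. Take $\delta M<\epsilon_0$. By (\ref{U}) and Lemma \ref{compare}, $f$ changes by $A_{11}-1$ up to negligible terms. The direction $\varphi=0$ lies before the side $\varphi_0$ and after the side $-\varphi_0$. Hence the label in Lemma \ref{model}(iv) is $u=\rho e^{\pi i(\varsigma+\upsilon)/N}$. By Lemma \ref{jump}, each triple $(\upsilon,\varsigma,u)$ contributes the counterclockwise jump
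$$
\varsigma\Bigl(\delta_{u,1}-\frac1N\Bigr)e^{-\Xi(|\eta|)}\quad\text{on the ray}\quad-\varsigma\upsilon u\,e^{\pi i\upsilon/\ell}\eta>0 ,
$$
in the sense of asymptotic series. All other jumps are negligible.

Apply Cauchy's theorem to $f\eta^{j-1}$ in each sector, outside a fixed circle $|\eta|=R_0$. Adding the results gives
$$
\theta_j=-\frac1{2\pi i}\sum_{\rm rays}\int(\text{jump of }f)\,\eta^{j-1}d\eta+O(R_0^j).
$$
Termwise integration yields $\sum_{i<I}x_i\Gamma(j-i)M^{i-j}$, with the stated error, multiplied by
$$
-\frac1{2\pi i}\sum_{\upsilon,\varsigma,u}\varsigma\Bigl(\delta_{u,1}-\frac1N\Bigr)\bigl(-\varsigma\upsilon u\,e^{\pi i\upsilon/\ell}\bigr)^{-j}.
$$
For odd $j$ not divisible by $N$, this factor equals $-\frac2\pi\sin\frac{\pi j}\ell$.
\end{proof}

\section{Independence of the WKB series}\label{indep}

For $0<r<L_*$ let $\Theta_r$ be the part of $\Theta$ with $j=r$ modulo $L_*$. We call a family \emph{differentially independent} if its members and all their derivatives are algebraically independent.

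\begin{thm}\label{series}
Let $a_1,\dots,a_m\in\C^\times$ have distinct $L_*$-th powers. Then the series $\Theta_r(a_k\eta)$, with $r\in\mathcal R$ and $1\le k\le m$, are differentially independent over $\C(\eta)$.
\end{thm}

We use \'Ecalle's alien derivatives \cite{Ec} in the elementary form given by Borinsky \cite{Bo}. Let $\mathcal A$ be the set of formal Laurent series $\phi=\sum\phi_j\eta^{-j}$ with the following property. There are Laurent series $\Delta_v\phi=\sum_i\phi_{v,i}\eta^{-i}$, indexed by $|v|=1$ and zero for all but finitely many $v$, such that for every $I$
$$
\phi_j=\sum_v\sum_{i<I}\phi_{v,i}\,\Gamma(j-i)(Mv)^{i-j}+O\bigl(\Gamma(j-I)M^{-j}\bigr).
$$
The $\Delta_v\phi$ are unique, since a nonzero sum $\sum c_vv^{-j}$ does not tend to zero. The set $\mathcal A$ is a differential ring, and with $\partial=d/d\eta$,
\begin{equation}\label{leib}
\Delta_v(\phi\psi)=\phi\Delta_v\psi+\psi\Delta_v\phi,\qquad \Delta_v\partial\phi=(\partial-Mv)\Delta_v\phi .
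\end{equation}
The second formula follows from $\Gamma(j+1)=j\Gamma(j)$. For the first, suppose that both coefficient sequences are $O(\Gamma(j+c)M^{-j})$. By log-convexity of $\Gamma$, the terms of $\sum_k\phi_k\psi_{j-k}$ with $I\le k\le j-I$ add up to $O(\Gamma(j+c-I)M^{-j})$. The remaining terms give the formula.

\begin{proof}[Proof of Theorem \ref{series}]
Let $\mathcal V=e^{\pi i/\ell}\U_{L_*}$, and let $\mathcal B\subset\mathcal A$ be the differential subring killed by all $\Delta_v$ with $v\in\mathcal V$. For $r\in\mathcal R$, Theorem \ref{large} says that $\Theta_r\in\mathcal A$ and
$$
\Delta_v\Theta_r=k_rv^r\,x(v\eta)\quad(v\in\mathcal V),\qquad k_r=-\frac{2\sin(\pi r/\ell)}{\pi L_*}\ne0,
$$
while $\Delta_v\Theta_r=0$ for $v\notin\mathcal V$. The $\Theta_r$ with $r\notin\mathcal R$ lie in $\mathcal B$. So does $\eta$, and so does $\Theta_r(a\eta)$ whenever $|a|\ge1$ and $a\notin\U_{L_*}$. Rescale $\eta$ so that an $a_k$ of least modulus becomes $1$. By induction on $m$, it suffices to show that the $\Theta_r$, $r\in\mathcal R$, are differentially independent over $\mathcal B$.

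Let $\mathcal P$ be the ring of differential polynomials over $\mathcal B$ in variables $u_r$, $r\in\mathcal R$. Let $\mathcal I$ be the ideal of those which vanish at $u_r=\Theta_r$. For $v\in\mathcal V$ we have
$$
\Xi(v\eta)-\sum_{r\in\mathcal R}\alpha_rv^{-r}\Theta_r\in\mathcal B,\qquad \alpha_r=-4\sin(\pi r\mu)\sin\frac{\pi r}N .
$$
Let $\Xi_v\in\mathcal P$ be obtained from $\Xi(v\eta)$ by writing $u_r$ for these $\Theta_r$. Put
$$
k_r(v)=k_rv^r,\qquad (v,v')=-\sum_{r\in\mathcal R}\alpha_rk_r\,(v/v')^r .
$$
The product $\alpha_rk_r$ changes sign under $r\to L_*-r$, so this pairing is antisymmetric. Since $\alpha_1k_1\ne0$, each $v$ has a partner $v'$ with $(v,v')\ne0$.

Extend $\Xi_v$, $k_r(v)$ and the pairing additively to the free abelian group on $\mathcal V$. Adjoin to $\mathcal P$ symbols $e_\gamma$, for $\gamma$ in this group, with $e_\gamma e_{\gamma'}=e_{\gamma+\gamma'}$ and $\partial e_\gamma=-(\partial\Xi_\gamma)e_\gamma$. Define $\mathcal B$-linear derivations by
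$$
\nabla_\gamma\,\partial^iu_r=k_r(\gamma)\,\partial^ie_\gamma,\qquad \nabla_\gamma e_{\gamma'}=(\gamma,\gamma')\,e_{\gamma+\gamma'} .
$$
They commute with $\partial$. Evaluation on the generators gives the relations familiar from wall crossing \cite{KS},
$$
[\nabla_\gamma,\nabla_{\gamma'}]=(\gamma,\gamma')\,\nabla_{\gamma+\gamma'} .
$$

For $Q\in\mathcal P$, formulas (\ref{leib}) give $\Delta_v(Q(\Theta))=x(v\eta)\,(e_v^{-1}\nabla_vQ)(\Theta)$. Hence each $\nabla_v$ preserves the ideal $\bigoplus_\gamma\mathcal Ie_\gamma$. By taking commutators, so does $\nabla_\gamma$ for $\gamma=jv+v'$, where $j\ge0$ and $v'$ is a partner of $v$. For $Q\in\mathcal I$ this means that
$$
\sum_{r,i}Q_{r,i}\;k_r(\gamma)\,\bigl(\partial-\partial\Xi_\gamma(\Theta)\bigr)^i1=0,\qquad
Q_{r,i}=\frac{\partial Q}{\partial(\partial^iu_r)}(\Theta).
$$
The left side is a polynomial in $j$. Suppose that some $Q_{r,i}$ is nonzero, and let $I$ be the largest such $i$. The coefficient of $j^{I+1}$ is $(-\partial\Xi_v(\Theta))^I\sum_rQ_{r,I}k_rv^r$, and $\partial\Xi_v(\Theta)=Mv+\cdots$ is nonzero. So $\sum_rQ_{r,I}k_rv^r=0$ for all $v\in\mathcal V$. This forces every $Q_{r,I}$ to vanish, a contradiction.

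Thus $\mathcal I$ is closed under all partial derivatives. Since $\mathcal I\cap\mathcal B=0$, we conclude that $\mathcal I=0$.
\end{proof}

\section{From WKB series to Stokes multipliers}\label{back}

It remains to recover $\Theta$ from the multipliers. Let $\mathcal F$ be the field generated by $\mathcal K$ and all $\eta^c$ and $e^{c\eta}$, $c\in\C$. By (\ref{rec}), each $y_k$ has coordinates in $\mathcal K$ in the basis $y_0,\dots,y_n$.

\begin{lem}\label{link}
Every sector of $\eta$ contains a subsector on which some holomorphic function $\hat U_{11}$, algebraic over $\mathcal F$, satisfies $\log\hat U_{11}\sim\Theta(\eta)$.
\end{lem}

\begin{proof}
Take a small subsector with a frame $G$ and a chamber $J$. By (\ref{asy}), near any direction of $z$ at infinity, $N$ consecutive $y_k$ are asymptotic to multiples of the $N$ functions $p^{-n/2}e^{b\eta w}$. The factors lie in $\mathcal F$, because $\mu<1$ implies $w=\frac NKz^{K/N}+{\rm const}+o(1)$ for a suitable branch of the power.

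Let $\alpha\in J$. The normalized bases of $y_k$ for the two directions $\arg s=\alpha\pm\frac\pi2$ differ from $\Psi^\infty$ by unipotent matrices which are triangular in opposite orders. These matrices are found from the Gauss decomposition of the transition matrix between the two bases. Hence $\Psi^\infty$ has coordinates in $\mathcal F$.

Next we approximate $G$. For each $\chi_i$ choose a straight ray from the apex which misses the other turning points, and on which the label $\rho$ of $\chi_i$ is strictly the most recessive. For $a\ne\rho$ we then have $\gamma_a=\re(a-\rho)\eta e^{i\varphi}\ge c|\eta|$ with $c>0$. On the part $t\ge d/4$ of the ray, $\beta$ is bounded. So for large $\eta$ the set $\{|u_a|\le|u_\rho|\text{ for all }a\}$ is invariant under (\ref{sys}) as $t$ decreases. By compactness some nonzero solution stays in it for all $t\ge d/4$. For this solution $d\log u_\rho/dt=\rho\eta e^{i\varphi}+O(1)$. It is thus maximally recessive at infinity, and hence a multiple of some $y_{k_i}$.

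Write this solution as $G\sum c_a\psi_a$ in a canonical basis with $\psi_\rho=\chi_i$, and put $\gamma_\rho=0$. Comparing its sizes at $t=d/2$ and $t=d/4$ gives
$$
\max_a|c_a|e^{\gamma_ad/2}\le{\rm const}\cdot\max_a|c_a|e^{\gamma_ad/4}.
$$
The maximum on the right must be taken at $a=\rho$, and so $c_a/c_\rho$ is exponentially small for $a\ne\rho$.

The $N+1$ lines $\C G^{-1}y_{k_i}$ are therefore exponentially close to the lines $\C\chi_i$, which are in general position by Lemma \ref{model}(ii). Hence there is an $A$, exponentially close to $1$ and of determinant $1$, such that $\hat G=GA$ maps each $\chi_i$ to a multiple of $y_{k_i}$. These conditions determine $\hat G$ over $\mathcal K$ up to a scalar. The condition $\det B=1$ says that its determinant is a constant times a power of $\eta$. So $\hat G$ is algebraic over $\mathcal F$.

Define $\hat U$ by $\hat G\Psi=\Psi^\infty\hat U$. It is algebraic over $\mathcal F$ and exponentially close to $U$. Lemma \ref{formal} completes the proof.
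\end{proof}

\begin{proof}[Proof of Theorems \ref{alg} and \ref{diff}]
For fixed $E$, the choice of the roots $E^{1/N}$ and $E^{1/\ell}$ multiplies $\eta$ by an arbitrary element of $\U_L$. The replacement $E\to c_jE$ multiplies $\eta$ by $a_j=c_j^\mu$, and the numbers $a_j^{L_*}=c_j^h$ are distinct. Apply Lemma \ref{link} to all these choices on a common subsector. Since $\Theta$ is odd, suitable linear combinations of the functions $\partial\log\hat U_{11}$ have the asymptotic series $\partial\Theta_r(a_j\eta)$, $r\in\mathcal R$. A differential relation among these $mD$ functions would hold for their series. By Theorem \ref{series} there is none.

Neither algebraic extensions nor the adjunction of $\eta^c$ and $e^{c\eta}$ change the differential transcendence degree \cite{Ko}. Hence the functions $T^{(a)}_k(\gamma c_jE)$ generate a differential field whose differential transcendence degree over $\C(E)$ is at least $mD$.

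The case $m=1$ shows that $\mathcal K$ has transcendence degree at least $D$. Let $\mathfrak p\supset\mathcal J$ be the prime ideal of all relations, and let $\mathcal O$ be the local ring of $\C[t]/\mathcal J$ at $t^0$. Then $\dim\mathcal O/\mathfrak p\mathcal O\ge D$, while the embedding dimension of $\mathcal O$ is at most $D$ by Lemma \ref{upper}. So $\mathcal O$ is regular of dimension $D$. In particular it is a domain, and $\mathfrak p\mathcal O=0$. This is Theorem \ref{alg}.

For general $m$, the above differential field is algebraic over the one generated by the $mD$ functions $f_i(c_jE)$. These must therefore be differentially independent, which is Theorem \ref{diff}.
\end{proof}

\section{Summary and discussions}\label{sum}

We have shown that the $T$-system and the duality exhaust the polynomial functional relations among the Stokes multipliers of (\ref{ode}), for all $N,\ell\ge3$. The curve traced by the multipliers as $E$ varies is Zariski dense in a $D$-dimensional component of the solution set of (\ref{tsys}) and (\ref{dual}). It satisfies no algebraic differential equation on that component. The same number $D$ appears at $E=0$, as a count of linear modes, and at $E=\infty$, as a count of divergent series. Theorem \ref{large} shows in addition that $\theta_j\ne0$ for all large odd $j$ divisible neither by $N$ nor by $\ell$.

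Some questions remain. We do not claim that the ideal $\mathcal J$ is prime, and we have not described its other components. The cases $N=2$ and $\ell=2$, which are second order problems up to a Fourier transformation, are not treated here. The theorems concern the $T$ functions only, and the analogous question for the $Q$ functions of the dressed vacuum form is not settled by our argument. It would also be natural to include the angular momentum terms of \cite{DDT}, which add a singular point at the center of the polygon.

\end{document}
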